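# The tube algebra of an arbitrary multitensor category

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a tube algebra to every multitensor category $\mathcal X$, assuming no semisimplicity, finiteness or pivotal structure. Its smooth representations carry an explicit tensor product and braiding, and form a category braided equivalent to the Drinfeld center of $\operatorname{Ind}\mathcal X$. When the unit is simple, we show that this category is non-degenerate and classify its twists. We also determine when the twist of a pivotal structure is ribbon.

## 1. Introduction

*Tube algebras* were introduced by Ocneanu [Oc]. Izumi [Iz] and Müger [Mü] identified their modules with objects of the Drinfeld center of a unitary fusion category. This linear equivalence was later extended to rigid C\*-tensor categories with infinitely many simple objects [GJ, NY]. Fusion and braiding of the modules were described by Das, Ghosh and Gupta [DGG] for planar algebras. Jaklitsch and Yamashita [JY] described them for every spherical semisimple multitensor category $\mathcal X$, and obtained a braided equivalence $\mathcal Z(\operatorname{Ind}\mathcal X)\simeq\operatorname{Rep}\mathrm{Tube}(\mathcal X)$.

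Two lines of work go beyond that setting. For any rigid category, modules over the tube category describe the center of the category of *all* presheaves [DS, PS], see also [La]. Presheaves coincide with ind-objects only in the semisimple case. For *finite* tensor categories, the center is recovered from framed string-nets in [KST], and, in the pivotal case, from string-nets with projective labels in [MSWY]. Neither line gives a tube algebra for $\mathcal Z(\operatorname{Ind}\mathcal X)$ when $\mathcal X$ is infinite and non-semisimple. Representations of reductive groups in positive characteristic and of quantum affine algebras are examples of such categories.

In this paper we treat all multitensor categories. We label the ends of a tube by the projective covers of simple objects, which always exist as pro-objects. This gives an algebra with local units and a natural class of *smooth* representations. Our main result (Theorem 6.6) shows that these form a braided monoidal category equivalent to $\mathcal Z(\operatorname{Ind}\mathcal X)$. Smoothness is automatic exactly when $\mathcal X$ has enough projectives. In general, no algebra with local units can do without such a condition.

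The theorem also determines what replaces sphericality. For a tensor category, twists correspond bijectively to quasi-pivotal structures, and the Müger center is trivial. If there are enough projectives, the twist of a pivotal structure is ribbon exactly when there is a two-sided modified trace. For finite tensor categories, these three statements are contained in [Sh2], in [ENO, Sh1], and in [Sh3, MW, SS], respectively. The first fails for centers of general rigid categories [HZ].

We build on the central monad of [DS, BV]. Projective labels are taken from [MSWY], and the tensor product is a version of the pair-of-pants product of [DGG, JY]. Smooth representations are modeled on discrete modules over pseudocompact algebras [Ga].

Section 2 fixes conventions. Section 3 defines the tube algebra, and Section 4 the operations on its representations. Section 5 compares them with the Drinfeld center, and Section 6 treats twists.

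## 2. Preliminaries

### 2.1. Multitensor categories

Let $\Bbbk$ be an algebraically closed field. Throughout, $\mathcal X$ is a *multitensor category* [EGNO]: an essentially small, locally finite, $\Bbbk$-linear abelian rigid monoidal category with bilinear tensor product. It is a *tensor category* if $\mathbf 1$ is simple.

We use the following facts from [EGNO, Chapters 4 and 6].

- The tensor product is exact in each variable. In a tensor category, products of nonzero objects are nonzero.
- Projective and injective objects coincide and form a tensor ideal.
- The unit is a finite sum $\bigoplus_i\mathbf 1_i$ of pairwise non-isomorphic simple objects.

An object $v$ is *diagonal* if $v=\bigoplus_i\mathbf 1_i\otimes v\otimes\mathbf 1_i$. Let $\operatorname{Irr}\mathcal X$ be a set of representatives of the simple objects, and let $\mathrm I$ be its subset of diagonal ones.

We take $\mathcal X$ strict and write $xy$ for $x\otimes y$. An object written next to a morphism stands for its identity, and composition is denoted by $\circ$. The duality morphisms are $\mathrm{ev}_x\colon x^*x\to\mathbf 1$ and $\mathrm{coev}_x\colon\mathbf 1\to xx^*$. We suppress the canonical isomorphisms $(xy)^*\cong y^*x^*$ and $({}^*x)^*\cong x$. We write $S$ for the monoidal autoequivalence $x\mapsto x^{**}$.

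For objects and morphisms put
$$V^x=x^*Vx,\qquad m^x=x^*\,m\,x,$$
so that $(V^x)^y=V^{xy}$. Inserting $\mathrm{coev}_x$ between adjacent factors gives
$$\delta_x\colon(V_1\cdots V_n)^x\to V_1^x\cdots V_n^x .$$
For $n=0$ we set $\delta_x=\mathrm{ev}_x$.

### 2.2. Ind- and pro-objects

The category $\operatorname{Ind}\mathcal X$ is a Grothendieck category. Each of its objects is the directed union of its *finite* subobjects, meaning those in $\mathcal X$. Its tensor product is exact and preserves colimits in each variable. Injective objects of $\mathcal X$ remain injective in $\operatorname{Ind}\mathcal X$.

Dually, $\operatorname{Pro}\mathcal X$ is abelian with exact tensor product, and each object is the limit of its finite quotients. Every simple object $a$ has a projective cover $P_a\in\operatorname{Pro}\mathcal X$. All $P_a$ are finite exactly when $\mathcal X$ has enough projectives.

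For a pro-object $P$ and an ind-object $V$, we set $\operatorname{Hom}(P,V)=\varinjlim\operatorname{Hom}(P,v)$, where $v$ runs over the finite subobjects of $V$. Such a morphism factors through a finite quotient of $P$. The functor $\operatorname{Hom}(P_a,-)$ is exact and preserves colimits. For finite $v$, the dimension of $\operatorname{Hom}(P_a,v)$ is the multiplicity of $a$ in $v$.

### 2.3. Drinfeld center

Write $\mathcal Z=\mathcal Z(\operatorname{Ind}\mathcal X)$, and let $U\colon\mathcal Z\to\operatorname{Ind}\mathcal X$ be the forgetful functor. An object of $\mathcal Z$ is an ind-object $Z$ with a half-braiding $\sigma_V=\sigma_V^Z\colon VZ\to ZV$, which is determined by its values on $\mathcal X$. Such a $Z$ is diagonal. The braiding is $c_{Y,Z}=\sigma^Z_Y$.

We recall the description of $\mathcal Z$ from [DS, BV]. The formulas
$$\rho_x=(Z\,\mathrm{ev}_x)\circ(\sigma_{x^*}x)=(\mathrm{ev}_xZ)\circ(x^*\sigma_x^{-1}),\qquad \sigma_{x^*}=(\rho_x\,x^*)\circ(x^*Z\,\mathrm{coev}_x)\tag{2.1}$$
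give a bijection between half-braidings on $Z$ and dinatural families $\rho_x\colon Z^x\to Z$, $x\in\mathcal X$, such that
$$\rho_{\mathbf 1}=\mathrm{id},\qquad\rho_{xy}=\rho_y\circ(\rho_x)^y.\tag{2.2}$$
On the unit we have $\rho_x=\mathrm{ev}_x$. On a product $YZ$ we have
$$\rho_x=(\rho_x\otimes\rho_x)\circ\delta_x=(Y\rho_x)\circ(\sigma^Y_{x^*}Zx)=(\rho_xZ)\circ\bigl(x^*Y(\sigma^Z_x)^{-1}\bigr).\tag{2.3}$$

Thus $\mathcal Z$ is the category of modules over the colimit-preserving monad
$$TV=\int^{x\in\mathcal X}V^x,\qquad\iota_x\colon V^x\to TV,\qquad\eta_V=\iota_{\mathbf 1}.$$
Kernels and colimits in $\mathcal Z$ are computed in $\operatorname{Ind}\mathcal X$, so $\mathcal Z$ is a Grothendieck category. The free module $LV$ is $TV$ with $\rho_y\circ(\iota_x)^y=\iota_{xy}$. A morphism $m\colon V\to UZ$ extends uniquely to $\hat m\colon LV\to Z$, and $\hat m\circ\iota_x=\rho_x\circ m^x$.

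**Lemma 2.1.**

1. For $v\in\mathcal X$, the $\iota_x$ define a monomorphism $\bigoplus_{x\in\operatorname{Irr}\mathcal X}v^x\to Tv$. In particular, $\eta_v$ is a monomorphism if $v$ is diagonal.
2. If $\mathcal X$ is a tensor category and $\iota_x\colon x^*x\to T\mathbf 1$ factors through $\eta_{\mathbf 1}$, then $x$ is a direct sum of copies of $\mathbf 1$.

*Proof.* We use three facts from [EGNO, §§1.9–1.11].

- As an abelian category, $\mathcal X$ consists of the finite-dimensional comodules over a coalgebra $D$. The Deligne product $\mathcal X^{\mathrm{op}}\boxtimes\mathcal X$ consists of the finite-dimensional $D$-bicomodules, with $y\boxtimes x=y^\vee\otimes_\Bbbk x$.
- A bilinear biexact functor induces an exact functor on the Deligne product.
- The matrix coefficient maps $j_x\colon x^\vee\otimes_\Bbbk x\to D$ exhibit $D$ as the coend of these bicomodules.

Hence $(y,x)\mapsto y^*vx$ extends to an exact colimit-preserving functor $F_v$ on all bicomodules, with $F_v(D)=Tv$ and $F_v(j_x)=\iota_x$. Matrix coefficients of non-isomorphic simple comodules are linearly independent, which gives (1).

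In a tensor category, $F_{\mathbf 1}$ kills no simple bicomodule and is therefore faithful. So the hypothesis of (2) forces the image of $j_x$ into the one-dimensional image of $j_{\mathbf 1}$. This means that $x$ is a sum of copies of $\mathbf 1$. ∎

## 3. Spaces of tubes and the tube algebra

### 3.1. Spaces of tubes

**Definition 3.1.** For $n\ge0$, pro-objects $Q_1,\dots,Q_n$ and $c\in\mathrm I$, put
$$\mathrm T_{Q_1,\dots,Q_n;c}=\int^{x_1,\dots,x_n\in\mathcal X}\operatorname{Hom}(P_c,\,Q_1^{x_1}\cdots Q_n^{x_n}),$$
the coend being taken in vector spaces. When $Q_i=P_{a_i}$ with $a_i\in\mathrm I$, we write $\mathrm T_{a_1,\dots,a_n;c}$.

One may picture a disk with $n$ holes, where $x_i$ labels a loop around the $i$-th hole.

Let $\pi\colon P_c\to Q_1^{x_1}\cdots Q_n^{x_n}$. Let $\varrho\colon P_d\to A\,P_c^y\,B$ represent an element of another such space, with $P_c^y$ as its $i$-th factor. Their *gluing* is
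$$\pi\circ_i\varrho=\bigl(A\,(\delta_y\circ\pi^y)\,B\bigr)\circ\varrho\colon\ P_d\to A\,Q_1^{x_1y}\cdots Q_n^{x_ny}\,B .$$
This descends to the coends, because $\mathrm{coev}_y$ and $\mathrm{ev}_y$ are dinatural. It is associative, because $\delta$ is natural and $\delta_{yz}=\delta_z\circ(\delta_y)^z$.

### 3.2. The tube algebra

**Definition 3.2.** The *tube algebra* is $\mathrm{Tube}(\mathcal X)=\bigoplus_{a,b\in\mathrm I}\mathrm T_{a;b}$ with the following product. For $f\colon P_b\to P_a^x$ and $g\colon P_c\to P_b^y$,
$$f\cdot g=f^y\circ g\in\mathrm T_{a;c},$$
and products with non-matching labels are zero.

The classes $\mathtt e_a$ of $\mathrm{id}_{P_a}$ are orthogonal idempotents, and their finite sums are local units. A *representation* is a right module $M$ with $M=\bigoplus_aM_a$, where $M_a=M.\mathtt e_a$. Gluing makes
$$\mathrm T_{Q_1,\dots,Q_n}=\bigoplus_c\mathrm T_{Q_1,\dots,Q_n;c}$$
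a representation.

Let $p_i$ be a finite quotient of $P_{a_i}$. Since $P_c$ is projective and $\operatorname{Hom}(P_c,-)$ preserves colimits, we get a surjection
$$\mathrm T_{a_1,\dots,a_n;c}\to\mathrm T_{p_1,\dots,p_n;c}=\operatorname{Hom}(P_c,Tp_1\cdots Tp_n),\qquad\pi\mapsto\bar\pi.\tag{3.1}$$
It commutes with the right action. For $n=1$, let $J_p$ denote the kernel of $\mathtt e_a\mathrm{Tube}(\mathcal X)\to\mathrm T_p$. This is a right ideal.

**Definition 3.3.** A vector $m\in M_a$ *has level* $p$ if $m.J_p=0$. A representation is *smooth* if every vector of every $M_a$ has some level. Smooth representations form a full subcategory $\operatorname{Rep}^{\mathrm{sm}}\mathrm{Tube}(\mathcal X)$, closed under subobjects, quotients and direct sums.

**Remark 3.4.** If $\mathcal X$ is semisimple, then $P_a=a$ and $\mathrm T_{a;b}=\bigoplus_{x\in\operatorname{Irr}\mathcal X}\operatorname{Hom}(b,x^*ax)$. In the spherical case, rescaling the summand $x$ by its dimension identifies our algebra with that of [JY].

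## 4. Tube algebra representations

This section gives the formulas for the structure on smooth representations. That they are well defined and satisfy the axioms is proved in Proposition 5.3 and, for the twist, in Section 6.1.

### 4.1. Tensor product of representations

**Definition 4.1.** Let $M^1,\dots,M^n$ be smooth representations. Define $\Box(M^1,\dots,M^n)_c$ as the quotient of
$$\bigoplus_{a_1,\dots,a_n\in\mathrm I}M^1_{a_1}\otimes\cdots\otimes M^n_{a_n}\otimes\mathrm T_{a_1,\dots,a_n;c}$$
by the following relations.

- **(R1)** For a tube element $f$,
$$m_1\otimes\cdots\otimes m_i.f\otimes\cdots\otimes m_n\otimes\pi=m_1\otimes\cdots\otimes m_n\otimes(f\circ_i\pi).$$
- **(R2)** If each $m_i$ has level $p_i$ and $\bar\pi=0$ in $\mathrm T_{p_1,\dots,p_n;c}$, then $m_1\otimes\cdots\otimes m_n\otimes\pi=0$.

The right action on $\pi$ preserves both relations, so $\Box(M^1,\dots,M^n)$ is a representation, functorial in the $M^i$. We write $M\,\Box\,N=\Box(M,N)$.

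If $\mathcal X$ has enough projectives, one can take $p_i=P_{a_i}$. In that case (R2) follows from (R1) and can be omitted: the kernel of (3.1) is then spanned by the elements $f\circ_i\pi$ with $f\in J_{p_i}$.

### 4.2. Associators and unit

The gluing maps
$$(M\,\Box\,N)\,\Box\,K\longrightarrow\Box(M,N,K)\longleftarrow M\,\Box\,(N\,\Box\,K)\tag{4.1}$$
send $(m\otimes n\otimes\pi)\otimes k\otimes\varrho$ to $m\otimes n\otimes k\otimes(\pi\circ_1\varrho)$, and $m\otimes(n\otimes k\otimes\pi)\otimes\varrho$ to $m\otimes n\otimes k\otimes(\pi\circ_2\varrho)$. The *associator* $\mathrm A$ is the first map followed by the inverse of the second.

The *unit* is the empty product $\mathbb I$, with $\mathbb I_c=\operatorname{Hom}(P_c,\mathbf 1)$. For $l\in\mathbb I$, the unitors are
$$l\otimes m\otimes\pi\mapsto m.(l\circ_1\pi),\qquad m\otimes l\otimes\pi\mapsto m.(l\circ_2\pi).$$

### 4.3. Braiding and twist

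Let $m\in M_a$ have level $p$, and let $\pi\colon P_c\to P_a^xP_b^y$. Put $z={}^*(p^x)$, so that $z^*=p^x$. By projectivity, the composite
$$P_c\xrightarrow{\ \pi\ }P_a^xP_b^y\longrightarrow z^*P_b^y\xrightarrow{\ z^*P_b^y\,\mathrm{coev}_z\ }P_b^{yz}\,p^x$$
lifts to a morphism $\pi'\colon P_c\to P_b^{yz}P_a^x$. The *braiding* is
$$\mathrm B(m\otimes n\otimes\pi)=n\otimes m\otimes\pi'.$$

If $\mathcal X$ is pivotal, we use the pivotal structure to identify $x^{**}$ with $x$. Lift the composite
$$P_a\longrightarrow p\xrightarrow{\ p\,\mathrm{coev}_p\ }p\,p\,p^*=p^{p^*}$$
to a tube element $\tau_p\colon P_a\to P_a^{p^*}$. The *twist* is $\Theta(m)=m.\tau_p$, for $m$ of level $p$.

## 5. Tube algebra representations and the Drinfeld center

### 5.1. The braided equivalence

For $Z\in\mathcal Z$, put $\mathrm E(Z)_a=\operatorname{Hom}(P_a,Z)$. For $f\colon P_b\to P_a^x$, define
$$m.f=\rho_x\circ m^x\circ f.$$
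By (2.2), this makes $\mathrm E(Z)$ a representation. Note that $\mathrm E(Lp)=\mathrm T_p=\mathtt e_a\mathrm{Tube}(\mathcal X)/J_p$ for a finite quotient $p$ of $P_a$.

**Proposition 5.1.** A vector $m\in\mathrm E(Z)_a$ has level $p$ if and only if it factors through $p$. The functor $\mathrm E\colon\mathcal Z\to\operatorname{Rep}^{\mathrm{sm}}\mathrm{Tube}(\mathcal X)$ is an equivalence.

*Proof.* Suppose that $m$ factors through $p$, and let $\hat m\colon Lp\to Z$ be the corresponding morphism. Then $m.f=\hat m\circ\bar f$, so $m.J_p=0$.

Suppose instead that $m$ does not vanish on $K=\ker(P_a\to p)$. The image of $K$ is a nonzero finite diagonal object, so it receives a nonzero morphism from some $P_b$ with $b\in\mathrm I$. Lift this morphism to $f\colon P_b\to K$. As a tube element with loop $\mathbf 1$, it lies in $J_p$, and $m.f=m\circ f\neq0$.

This proves the first claim. It follows that $\mathrm E(Z)$ is smooth and that
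$$\operatorname{Hom}_{\mathcal Z}(Lp,Z)\to\operatorname{Hom}(\mathrm E(Lp),\mathrm E(Z))$$
is bijective, since both sides are the space of vectors of level $p$.

Every finite diagonal object is a quotient of a finite sum of $P_a$'s with $a\in\mathrm I$. Hence the $Lp$ generate $\mathcal Z$, and every object of $\mathcal Z$ is the cokernel of a morphism between direct sums of them. Since $\mathrm E$ is exact and preserves direct sums, it is fully faithful.

A smooth representation is a quotient of a direct sum of modules $\mathrm E(Lp)$, and the kernel is again smooth. So it is the cokernel of a map between two such sums. This map comes from $\mathcal Z$, and therefore $\mathrm E$ is essentially surjective. ∎

For $Z_1,\dots,Z_n\in\mathcal Z$, vectors $m_i\in\mathrm E(Z_i)_{a_i}$ and $\pi\colon P_c\to P_{a_1}^{x_1}\cdots P_{a_n}^{x_n}$, set
$$\Psi(m_1\otimes\cdots\otimes m_n\otimes\pi)=\bigl((\rho_{x_1}\circ m_1^{x_1})\otimes\cdots\otimes(\rho_{x_n}\circ m_n^{x_n})\bigr)\circ\pi .$$
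By (2.2) and (2.3), this is compatible with gluing:
$$\Psi\bigl(\cdots\otimes\Psi(m_1\otimes\cdots\otimes m_n\otimes\pi)\otimes\cdots\otimes\varrho\bigr)=\Psi\bigl(\cdots\otimes m_1\otimes\cdots\otimes m_n\otimes\cdots\otimes(\pi\circ_i\varrho)\bigr).\tag{5.1}$$

**Proposition 5.2.** The map $\Psi$ induces a natural isomorphism of representations
$$\Box(\mathrm E(Z_1),\dots,\mathrm E(Z_n))\to\mathrm E(Z_1\cdots Z_n).$$

*Proof.* Special cases of (5.1) show that $\Psi$ respects (R1) and the right action. If each $m_i$ has level $p_i$, then
$$\Psi(m_1\otimes\cdots\otimes m_n\otimes\pi)=(\hat m_1\otimes\cdots\otimes\hat m_n)\circ\bar\pi,\tag{5.2}$$
so $\Psi$ also respects (R2).

Let $\mathcal G$ be the category whose objects are the finite quotients $p$ of the $P_a$, $a\in\mathrm I$, and whose morphisms are the morphisms $Lp'\to Lp$ in $\mathcal Z$. By the Gabriel–Popescu theorem in the form of [Mi], a small generating full subcategory of a Grothendieck category is dense. That is,
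$$Z=\int^{p\in\mathcal G}\operatorname{Hom}_{\mathcal Z}(Lp,Z)\otimes_\Bbbk Lp .$$
The functor $\operatorname{Hom}(P_c,Z_1\cdots Z_n)$ preserves colimits in each $Z_i$. Hence composition gives an isomorphism
$$\Gamma\colon\int^{p_1,\dots,p_n\in\mathcal G}\ \bigotimes_i\operatorname{Hom}_{\mathcal Z}(Lp_i,Z_i)\otimes\operatorname{Hom}(P_c,Lp_1\cdots Lp_n)\longrightarrow\mathrm E(Z_1\cdots Z_n)_c .$$

Define a map $\Phi$ from this coend to $\Box(\mathrm E(Z_1),\dots,\mathrm E(Z_n))_c$ by
$$\hat m_1\otimes\cdots\otimes\hat m_n\otimes\bar\pi\mapsto m_1\otimes\cdots\otimes m_n\otimes\pi .$$
By (R2), the result does not depend on the lift $\pi$ of $\bar\pi$.

It remains to check the coend relations. A morphism $u\colon Lp'\to Lp_i$ corresponds to a vector $\bar f\in\mathrm T_{p_i}$, for some tube element $f$. Then $\hat m_i\circ u$ corresponds to $m_i.f$. Applying $u$ to the $i$-th factor sends $\bar\pi$ to $\overline{f\circ_i\pi}$, because $\rho_y\circ(\iota_x)^y=\iota_{xy}$. So the coend relations follow from (R1).

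By smoothness $\Phi$ is surjective, and $\Psi\circ\Phi=\Gamma$ by (5.2). Hence $\Psi$ is bijective. ∎

**Proposition 5.3.** The data $(\Box,\mathbb I,\mathrm A,\mathrm B)$ are well defined and make $\operatorname{Rep}^{\mathrm{sm}}\mathrm{Tube}(\mathcal X)$ a braided monoidal category. The pair $(\mathrm E,\Psi)$ is a braided monoidal equivalence. A smooth representation is dualizable if and only if it is finite-dimensional, and these representations correspond to $\mathcal Z(\mathcal X)$.

*Proof.* By Proposition 5.1, we may assume that all representations have the form $\mathrm E(Z)$. Their products are smooth by Proposition 5.2.

Use $\Psi$ to identify the three terms of (4.1) with $\mathrm E(Z_1Z_2Z_3)$. By (5.1), the resulting isomorphisms between them are given on generators by the gluing formulas. So these formulas are well defined and invertible, and $\mathrm A$ corresponds to the identity associator of $\mathcal Z$. The same argument applies to the unitors.

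For the braiding, let $m\in\mathrm E(Y)_a$ factor through $m_0\colon p\to Y$, and let $n\in\mathrm E(Z)_b$. Put
$$m_1=\rho_x\circ m_0^x\colon z^*\to Y,\qquad n_1=\rho_y\circ n^y,$$
and let $\pi_1\colon P_c\to z^*P_b^y$ be the image of $\pi$. Using (2.2), (2.1) and naturality of $\sigma^Z$, we get
$$\begin{aligned}\Psi(n\otimes m\otimes\pi')&=\bigl((\rho_z\circ n_1^z)\otimes m_1\bigr)\circ(z^*P_b^y\,\mathrm{coev}_z)\circ\pi_1\\&=(Z\,m_1)\circ\sigma^Z_{z^*}\circ(z^*n_1)\circ\pi_1\\&=c_{Y,Z}\circ\Psi(m\otimes n\otimes\pi).\end{aligned}$$
Thus $\mathrm B$ is well defined and corresponds to $c$. All coherence axioms now follow from those of $\mathcal Z$.

Finally, $\dim\mathrm E(Z)$ is the length of the underlying object of $Z$, and $\mathcal Z(\mathcal X)$ is rigid. Conversely, suppose that $Z$ is dualizable. Its coevaluation factors through $vZ^*$ for some finite $v\subset Z$. Then $\mathrm{id}_Z$ factors through $v$, so $Z$ is finite. ∎

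### 5.2. The role of smoothness

**Proposition 5.4.**

1. Every representation of $\mathrm{Tube}(\mathcal X)$ is smooth if and only if $\mathcal X$ has enough projectives.
2. Let $\mathcal X$ be a braided tensor category without enough projectives. Then $\mathcal Z$ is not equivalent to the category of representations of any algebra with local units.

*Proof.* (1) If $P_a$ is finite, then $J_{P_a}=0$.

Conversely, suppose that $\mathtt e_a\mathrm{Tube}(\mathcal X)$ is smooth. Then $J_p=0$ for some $p$. For every larger finite quotient $h\colon p'\to p$ of $P_a$, the map $\mathrm T_{p'}\to\mathrm T_p$ is then bijective, so $T(h)$ is invertible. By Lemma 2.1, $\eta_p\circ h=T(h)\circ\eta_{p'}$ is a monomorphism. Hence $h$ is invertible, and $P_a=p$ is finite.

Taking $a=\mathbf 1_i$ for all $i$, we obtain a finite projective $P$ with an epimorphism $P\to\mathbf 1$. Every object $x$ is then a quotient of the projective object $Px$.

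(2) Such a category of representations is generated by projective objects $Q$ for which $\operatorname{Hom}(Q,-)$ preserves direct sums. Choose one with $\operatorname{Hom}_{\mathcal Z}(Q,\mathbf 1)\neq0$.

The braiding of $\mathcal X$ gives an exact, direct sum preserving functor $F\colon\operatorname{Ind}\mathcal X\to\mathcal Z$ with $UF=\mathrm{id}$. Let $\bar Q$ be the largest quotient of $UQ$ that coequalizes the morphisms $\rho_x$ of $Q$ and of $FUQ$, for all $x$. Then
$$\operatorname{Hom}(\bar Q,V)=\operatorname{Hom}_{\mathcal Z}(Q,FV).$$
So $\bar Q$ is nonzero and projective, and $\operatorname{Hom}(\bar Q,-)$ preserves direct sums. It is therefore a summand of a finite sum of its finite subobjects, so it lies in $\mathcal X$. Now $\bar Q^*\bar Q\to\mathbf 1$ is an epimorphism from a finite projective. This gives enough projectives, a contradiction. ∎

Part (2) applies, for instance, to representations of the additive group. We do not know whether it holds without a braiding.

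### 5.3. Non-degeneracy

**Proposition 5.5.** Let $\mathcal X$ be a tensor category. If $Y\in\mathcal Z$ satisfies $c_{Y,Z}\circ c_{Z,Y}=\mathrm{id}$ for all $Z\in\mathcal Z$, then $Y$ is a direct sum of copies of the unit of $\mathcal Z$.

*Proof.* Take $Z=L\mathbf 1$ and $\eta=\eta_{\mathbf 1}$. Naturality gives $\sigma^Y_Z\circ(\eta Y)=Y\eta$. The hypothesis therefore implies $\sigma^Z_Y\circ(Y\eta)=\eta Y$.

Restrict this identity to a finite subobject $x^*\subset Y$. By (2.1) it reads
$$(\iota_x\,x^*)\circ(x^*\mathrm{coev}_x)=\eta\,x^*,$$
that is, $\iota_x=\eta\circ\mathrm{ev}_x$. By Lemma 2.1(2), the underlying object of $Y$ is a direct sum of copies of $\mathbf 1$.

For every $Z\in\mathcal Z$, the morphism $\sigma^Z_Y$ is then the canonical identification $YZ\cong ZY$. By hypothesis, so is $\sigma^Y_Z$. Every $x\in\mathcal X$ embeds in $Lx$, so $\sigma^Y_x$ is the canonical identification as well. ∎

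## 6. Twists and ribbon structures

A *twist* on $\mathcal Z$ is a natural automorphism $\theta$ of the identity functor such that
$$\theta_{YZ}=c_{Z,Y}\circ c_{Y,Z}\circ(\theta_Y\otimes\theta_Z).$$
We extend $S$ to $\operatorname{Ind}\mathcal X$, and to $\mathcal Z$ by transporting half-braidings.

### 6.1. Rotation

We first construct a version of the Drinfeld isomorphism for objects that need not have duals. For $v,q\in\mathcal X$ and $Z\in\mathcal Z$, define
$$\kappa_q\colon\operatorname{Hom}(vq,Z)\to\operatorname{Hom}(q^{**}v,Z),\qquad\kappa_q(m)=\rho_{q^*}\circ m^{q^*}\circ(q^{**}v\,\mathrm{coev}_q).$$
By (2.1), this is the composite of bijections
$$\operatorname{Hom}(vq,Z)\cong\operatorname{Hom}(v,Zq^*)\cong\operatorname{Hom}(v,q^*Z)\cong\operatorname{Hom}(q^{**}v,Z).$$
It is natural in $v$, $q$ and $Z$, and (2.2) gives $\kappa_{pq}=\kappa_p\kappa_q$. Taking $v=\mathbf 1$, we obtain a natural isomorphism $w_Z\colon SZ\to Z$ of ind-objects, characterized by
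$$w_Z\circ S(m)=\kappa_p(m)\qquad(m\colon p\to Z,\ p\in\mathcal X).$$

**Lemma 6.1.** Each $w_Z$ is a morphism in $\mathcal Z$, and $w_{YZ}=c_{Z,Y}\circ c_{Y,Z}\circ(w_Y\otimes w_Z)$.

*Proof.* Let $m\colon p\to Z$ and $x=q^*$. A snake identity gives $\rho_x\circ m^x=\kappa_q(m\otimes\mathrm{ev}_q)$. Since $x^*=Sq$, we have $\kappa_{x^*px}\kappa_q=\kappa_{Sq}\kappa_{pxq}$. Therefore
$$w\circ S(\rho_x\circ m^x)=\kappa_{Sq}\kappa_{pxq}(m\otimes\mathrm{ev}_q)=\kappa_{Sq}\bigl((w\circ Sm)\otimes\mathrm{ev}_{Sq}\bigr)=\rho_{Sx}\circ(w\circ Sm)^{Sx}.$$
As $m$ is arbitrary, $w_Z$ is a morphism in $\mathcal Z$.

Now let $m\colon p\to Y$ and $n\colon q\to Z$. The middle expression in (2.3) gives
$$\kappa_q(m\otimes n)=(Y\kappa_q(n))\circ\sigma^Y_{q^{**}}\circ(q^{**}m)=c_{Z,Y}\circ(\kappa_q(n)\otimes m).$$
Apply $\kappa_p$, use its naturality with respect to $c_{Z,Y}$, and use the same formula again. This gives
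$$\kappa_{pq}(m\otimes n)=c_{Z,Y}\circ c_{Y,Z}\circ(\kappa_p(m)\otimes\kappa_q(n)).$$
The morphisms $m\otimes n$ are jointly epic, so the second claim follows. ∎

A pivotal structure identifies $S$ with the identity as a monoidal functor. It therefore turns $w$ into a twist $\theta$. Comparing definitions gives $m.\tau_p=\theta\circ m$ for $m\in\mathrm E(Z)_a$ of level $p$. So $\Theta$ is well defined and equals $\mathrm E(\theta)$.

### 6.2. Classification of twists

In this subsection $\mathcal X$ is a tensor category. For an invertible object $\beta$, the functor $v\mapsto v^\beta$ is monoidal via $\delta_\beta$. Fix one invertible object in each isomorphism class. A *quasi-pivotal structure* [Sh2, HZ] is a pair $(\beta,\psi)$, where $\beta$ is one of these objects and $\psi_v\colon Sv\to v^\beta$ is a monoidal natural isomorphism.

Let $\Delta\colon L(vv')\to Lv\otimes Lv'$ be the morphism of $\mathcal Z$ extending $\eta_v\otimes\eta_{v'}$. By (2.3),
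$$\Delta\circ\iota_x=(\iota_x\otimes\iota_x)\circ\delta_x.\tag{6.1}$$
The first part of the next proof adapts the coradical filtration argument for coalgebras.

**Lemma 6.2.** Let $g\colon\mathbf 1\to T\mathbf 1$ be nonzero, with $\Delta\circ g=g\otimes g$. Then $g$ factors through $\iota_\beta$ for a unique $\beta\in\operatorname{Irr}\mathcal X$, and $\beta$ is invertible.

*Proof.* Put $C=T\mathbf 1$. Let $C_n$ be the sum of the images of the $\iota_x$ with $x$ of Loewy length at most $n$. These subobjects exhaust $C$, and $C_1=\bigoplus_{x\in\operatorname{Irr}\mathcal X}x^*x$ by Lemma 2.1.

Let $n\ge2$, and let $x$ have Loewy length at most $n$. Write $i\colon x'\to x$ for its socle and $r\colon x\to x/x'$ for the quotient. By dinaturality, $\iota_x$ modulo $C_1$ factors through $x^*r$, and $\iota_x$ modulo $C_{n-1}$ factors through $i^*x$. Moreover $(r\otimes i^*)\circ\mathrm{coev}_x=0$, since $r\circ i=0$. By (6.1), the composite
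$$C_n\xrightarrow{\ \Delta\ }C\otimes C\longrightarrow C/C_1\otimes C/C_{n-1}$$
is zero.

If $g$ landed in $C_n$ but not in $C_{n-1}$, then $g\otimes g$ would have nonzero image in this quotient. Hence $g$ lands in $C_1$. Write $g=\sum_xg_x$ accordingly. The equation for $g$ gives $g_x\otimes g_y=0$ for $x\ne y$. So $g=\iota_\beta\circ\gamma$ for a single $\beta$, where $\gamma\colon\mathbf 1\to\beta^*\beta$ satisfies $\delta_\beta\circ\gamma=\gamma\otimes\gamma$.

The mate $\beta^{**}\to\beta$ of $\gamma$ is a nonzero morphism of simple objects, so it is invertible. Thus $\gamma$ is the coevaluation of a duality, with some evaluation $e\colon\beta\beta^*\to\mathbf 1$. Consider the operation
$$u\mapsto(e\,\beta\beta^*e)\circ(\beta\,u\,\beta^*)$$
on morphisms $u\colon\mathbf 1\to\beta^*\beta\beta^*\beta$. It sends $\gamma\otimes\gamma$ to $\mathrm{id}_{\beta\beta^*}$, and it sends $\delta_\beta\circ\gamma$ to a morphism factoring through $\mathrm{coev}_\beta$. So $\mathrm{coev}_\beta$ is epic, hence invertible. By a snake identity $\beta\,\mathrm{ev}_\beta$ is invertible, and therefore so is $\mathrm{ev}_\beta$. ∎

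**Proposition 6.3.** The assignment $(\beta,\psi)\mapsto w\circ(\rho_\beta\circ\psi)^{-1}$ is a bijection from quasi-pivotal structures on $\mathcal X$ to twists on $\mathcal Z$.

*Proof.* Let $\chi\colon SU\to U$ be a monoidal natural isomorphism. We first show that each $\chi_Z$ is a morphism in $\mathcal Z$. Naturality with respect to $c_{Y,Z}$ gives
$$\sigma^Z_Y\circ(\chi_Y\otimes\chi_Z)=(\chi_Z\otimes\chi_Y)\circ\sigma^{SZ}_{SY}.$$
Using naturality of $\sigma^Z$ to cancel $\chi_Y$, we find that $\chi_Z$ commutes with the half-braidings at $SY$. Every object of $\mathcal X$ embeds in some $SY$, so $\chi_Z$ is a morphism in $\mathcal Z$.

By Lemma 6.1, $\chi\mapsto w\circ\chi^{-1}$ is therefore a bijection from such isomorphisms $\chi$ to twists. By (2.3), $\rho_\beta\circ\psi$ is such an isomorphism for every quasi-pivotal structure. It remains to show that every $\chi$ has this form, for a unique pair $(\beta,\psi)$.

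Put $g_v=\chi_{Lv}\circ S(\eta_v)\colon Sv\to Tv$. This is a natural monomorphism. Since $\chi$ is natural and monoidal,
$$\Delta\circ g_{vv'}=g_v\otimes g_{v'}.\tag{6.2}$$
By Lemma 6.2, $g_{\mathbf 1}$ factors through $\iota_\beta$ for an invertible $\beta$. Naturality gives
$$(g_v\otimes g_{v^*})\circ\mathrm{coev}_{Sv}=\Delta\circ T(\mathrm{coev}_v)\circ g_{\mathbf 1}.$$
By (6.1), the right side factors through $\iota_\beta\otimes\iota_\beta$. Let $r$ be the cokernel of $\iota_\beta\colon v^\beta\to Tv$. Then
$$\bigl((r\circ g_v)\otimes g_{v^*}\bigr)\circ\mathrm{coev}_{Sv}=0 .$$
Since $g_{v^*}$ is a monomorphism and the tensor product is exact, we can cancel $g_{v^*}$. This gives $r\circ g_v=0$.

Hence $g_v=\iota_\beta\circ\psi_v$ for a unique natural $\psi_v\colon Sv\to v^\beta$. It is a monomorphism between objects of the same length, so it is invertible. It is monoidal by (6.1) and (6.2). For $m\colon v\to Z$, naturality of $\chi$ with respect to $\hat m$ gives
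$$\chi_Z\circ S(m)=\hat m\circ g_v=\rho_\beta\circ m^\beta\circ\psi_v=\rho_\beta\circ\psi_Z\circ S(m).$$
Thus $\chi=\rho_\beta\circ\psi$.

Conversely, $\chi=\rho_\beta\circ\psi$ implies $g_v=\iota_\beta\circ\psi_v$. By Lemma 2.1(1), this determines $\beta$ and $\psi$. ∎

### 6.3. The ribbon condition

Let $\mathcal X$ now be a pivotal multitensor category, with the twist $\theta$ of Section 6.1. Write $\mathrm{tr}^l_x$ and $\mathrm{tr}^r_x$ for the left and right partial traces over $x$. The definition of $\theta$ becomes
$$\theta\circ m=\mathrm{tr}^r_q\bigl(\sigma_q\circ(q\,m)\bigr)\qquad(m\colon q\to Z).\tag{6.3}$$
We call $\theta$ *ribbon* if
$$e\circ(\theta_YZ)=e\circ(Y\theta_Z)\quad\text{for every morphism }e\colon YZ\to\mathbf 1\text{ in }\mathcal Z.$$
Taking $e=\mathrm{ev}_Z$ gives $\theta_{Z^*}=(\theta_Z)^*$ for dualizable $Z$. So this condition makes $\mathcal Z(\mathcal X)$ a ribbon category.

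The following criterion resembles the ambidexterity condition of [GPV].

**Proposition 6.4.** The twist $\theta$ is ribbon if and only if
$$\mathrm{tr}^r_q(\xi_q)=\mathrm{tr}^l_p(\xi_p)\tag{6.4}$$
for all $p,q\in\mathcal X$ and all families $\xi_x\colon xq\to px$ natural in $x\in\mathcal X$.

*Proof.* Let $e\colon YZ\to\mathbf 1$ be a morphism in $\mathcal Z$, and let $n\colon p^*\to Y$. Define $g\colon Z\to p$ by $e\circ(nZ)=\mathrm{ev}_p\circ(p^*g)$. The last expression in (2.3) gives
$$e\circ(\rho_pZ)=\mathrm{ev}_p\circ e^p\circ(p^*Y\sigma^Z_p).$$
Substituting $\theta\circ n=\rho_p\circ n^p\circ(p^*\mathrm{coev}_{p^*})$, we obtain
$$e\circ\bigl((\theta\circ n)Z\bigr)=\mathrm{ev}_p\circ\bigl(p^*\,\mathrm{tr}^l_p((g\,p)\circ\sigma_p)\bigr).$$
On the other hand, $e\circ(n\otimes\theta_Z)=\mathrm{ev}_p\circ(p^*(g\circ\theta_Z))$.

Every morphism $g\colon Z\to p$ of ind-objects arises in this way. Indeed, the morphism $L(p^*Z)\to L(p^*)\,Z$ extending $\eta Z$ is invertible, because its composite with $\iota_x$ is $(\iota_xZ)\circ(x^*p^*\sigma_x^{-1})$ by (2.3). So one can take $Y=L(p^*)$ and $n=\eta$.

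Consequently, $\theta$ is ribbon if and only if
$$g\circ\theta_Z=\mathrm{tr}^l_p\bigl((g\,p)\circ\sigma_p\bigr)$$
for all $Z$ and $g$. Precompose with $m\colon q\to Z$ and use (6.3). The condition becomes (6.4) for
$$\xi_x=(g\,x)\circ\sigma_x\circ(x\,m).\tag{6.5}$$
Every natural family $\xi$ has this form. Take $Z=Lq$ and $m=\eta_q$, and define $g$ by $g\circ\iota_x=(p\,\mathrm{ev}_x)\circ(\xi_{x^*}x)$. ∎

By a *two-sided modified trace* we mean a family of linear forms $t_Q$ on $\operatorname{End}(Q)$, for projective $Q\in\mathcal X$, with the following properties.

- It is cyclic: $t_Q(g\circ f)=t_{Q'}(f\circ g)$ for $f\colon Q\to Q'$ and $g\colon Q'\to Q$.
- It satisfies $t_{Qx}=t_Q\circ\mathrm{tr}^r_x$ and $t_{xQ}=t_Q\circ\mathrm{tr}^l_x$.
- The pairings $\operatorname{Hom}(v,Q)\times\operatorname{Hom}(Q,v)\to\Bbbk$, $(g,f)\mapsto t_Q(g\circ f)$, are non-degenerate for all $v\in\mathcal X$.

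We need the following theorem of Geer, Kujawa and Patureau-Mirand [GKP]. Let $\mathcal X$ be a pivotal tensor category with enough projectives, and let $\alpha$ be the simple socle of $P=P_{\mathbf 1}$. Then there are linear forms $t_Q\colon\operatorname{Hom}(\alpha Q,Q)\to\Bbbk$, for projective $Q$, such that:

- $t_Q(g\circ f)=t_{Q'}(f\circ(\alpha g))$ for $f\colon\alpha Q\to Q'$ and $g\colon Q'\to Q$;
- $t_{Qx}=t_Q\circ\mathrm{tr}^r_x$;
- the resulting pairings $\operatorname{Hom}(v,Q)\times\operatorname{Hom}(\alpha Q,v)\to\Bbbk$ are non-degenerate for all $v\in\mathcal X$.

**Proposition 6.5.** Suppose that $\mathcal X$ has enough projectives. If it has a two-sided modified trace, then $\theta$ is ribbon. If $\mathcal X$ is a tensor category, the converse holds.

*Proof.* Let $t$ be a two-sided modified trace, and let $\xi$ be as in (6.4). Take a projective $Q$ and morphisms $f\colon Q\to q$ and $g\colon p\to Q$. The partial trace properties and naturality of $\xi$ give
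$$t_Q\bigl(g\circ\mathrm{tr}^r_q(\xi_q)\circ f\bigr)=t_{Qq}\bigl((g\otimes f)\circ\xi_Q\bigr),\qquad t_Q\bigl(g\circ\mathrm{tr}^l_p(\xi_p)\circ f\bigr)=t_{pQ}\bigl(\xi_Q\circ(g\otimes f)\bigr).$$
The right sides agree by cyclicity. Taking $f$ epic and using non-degeneracy gives (6.4).

Conversely, let $\mathcal X$ be a tensor category satisfying (6.4), and let $t$ be the family from [GKP]. Write $\epsilon\colon P\to\mathbf 1$ for the projective cover.

*Step 1: $\alpha\cong\mathbf 1$.* Suppose not. Natural families $\xi_x\colon xP\to x$ correspond to morphisms $T\mathbf 1\to P^*$. Since $P^*$ is injective, Lemma 2.1(1) lets us prescribe $\xi$ arbitrarily on $\operatorname{Irr}\mathcal X$. Choose $\xi_{\mathbf 1}=\epsilon$ and $\xi_\alpha=0$.

By (6.4) with $q=P$ and $p=\mathbf 1$, we have $\mathrm{tr}^r_P(\xi_P)=\epsilon$. Embed $\mathbf 1$ in a projective object by $g\colon\mathbf 1\to Q$. For any $f\colon\alpha Q\to P$, put $s=f\circ(\alpha g)\colon\alpha\to P$. Then
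$$t_Q(g\circ\epsilon\circ f)=t_{QP}\bigl((gP)\circ\xi_P\circ(fP)\bigr)=t_P\bigl(\xi_P\circ(sP)\bigr)=t_P(s\circ\xi_\alpha)=0 .$$
Since $g\circ\epsilon\ne0$, this contradicts non-degeneracy.

*Step 2: the left partial trace property.* By Step 1, the $t_Q$ are cyclic non-degenerate forms on $\operatorname{End}(Q)$. So there is a unique $\mu_{x,Q}\in\operatorname{End}(xQ)$ such that
$$t_Q(\mathrm{tr}^l_x(h))=t_{xQ}(\mu_{x,Q}\circ h)\qquad\text{for all }h\in\operatorname{End}(xQ).$$
Cyclicity of $t$ and of $\mathrm{tr}^l$ shows that $\mu_{x,Q}$ is natural in $x$ and $Q$. The right partial trace property gives $\mu_{x,Qy}=\mu_{x,Q}\,y$.

Naturality in $Q$, applied to a projective presentation of $\mathbf 1$, shows that $\mu_{x,P}$ descends along $x\epsilon$ to a natural endomorphism $\mu_x$ of $x$. Naturality with respect to the epimorphism $\epsilon Q\colon PQ\to Q$ then gives $\mu_{x,Q}=\mu_xQ$.

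Now take $p=q=Q$ projective in (6.4). For every natural family $\xi$,
$$t_Q(\mathrm{tr}^r_Q\,\xi_Q)=t_Q(\mathrm{tr}^l_Q\,\xi_Q)=t_{QQ}\bigl((\mu_QQ)\circ\xi_Q\bigr)=t_Q(\mu_Q\circ\mathrm{tr}^r_Q\,\xi_Q).$$
Take $\xi$ as in (6.5), with $Z=LQ$ and $m=\eta_Q$. Then $\mathrm{tr}^r_Q\,\xi_Q=g\circ\theta\circ\eta_Q$. Since $\theta\circ\eta_Q$ is a monomorphism and $Q$ is injective, this runs through all of $\operatorname{End}(Q)$ as $g$ varies.

Hence $\mu_Q=\mathrm{id}$ for every projective $Q$. By naturality, $\mu_x=\mathrm{id}$ for every $x$. So $t$ is a two-sided modified trace. ∎

### 6.4. The main theorem

Combining Propositions 5.3–5.5 and 6.3–6.5 gives the following.

**Theorem 6.6.** Let $\mathcal X$ be any multitensor category over an algebraically closed field.

1. The functor
$$\mathrm E\colon\mathcal Z(\operatorname{Ind}\mathcal X)\xrightarrow{\ \simeq\ }\operatorname{Rep}^{\mathrm{sm}}\mathrm{Tube}(\mathcal X)$$
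is a braided monoidal equivalence for the structure $(\Box,\mathbb I,\mathrm A,\mathrm B)$. It identifies $\mathcal Z(\mathcal X)$ with the finite-dimensional smooth representations, which are exactly the dualizable ones.
2. All representations are smooth if and only if $\mathcal X$ has enough projectives.
3. If $\mathcal X$ is pivotal, then $\Theta$ is a twist. It is ribbon if and only if (6.4) holds. This is the case when $\mathcal X$ has enough projectives and a two-sided modified trace.

If $\mathcal X$ is a tensor category, then moreover:

4. The Müger center of $\operatorname{Rep}^{\mathrm{sm}}\mathrm{Tube}(\mathcal X)$ consists of the direct sums of copies of $\mathbb I$.
5. Twists on $\operatorname{Rep}^{\mathrm{sm}}\mathrm{Tube}(\mathcal X)$ are in bijection with quasi-pivotal structures on $\mathcal X$.
6. If $\mathcal X$ is pivotal with enough projectives, then $\Theta$ is ribbon if and only if $\mathcal X$ has a two-sided modified trace.

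**Remark 6.7.** In a spherical semisimple multitensor category, every object is projective and the spherical trace is a two-sided modified trace. Parts (1)–(3) therefore recover the braided and ribbon equivalences in the main theorem of [JY].

That theorem also describes $\mathcal Z(\mathcal X)$ as semisimple, and this word has to be dropped. For $\mathcal X=\mathrm{Vec}_{\mathbb Z}$, the tube algebra is $\bigoplus_{\mathbb Z}\Bbbk[z^{\pm1}]$, which has non-semisimple two-dimensional representations. The same phenomenon for algebraic groups is noted in [ES, §2.2].

**Remark 6.8.** Parts (4)–(6) need the infinite-dimensional representations. Let $G$ be a free group of rank two and $\mathcal X=\mathrm{Vec}_G$. All nontrivial conjugacy classes of $G$ are infinite, so $\mathcal Z(\mathcal X)$ is the symmetric category of finite-dimensional $G$-modules. Every pivotal structure on $\mathcal X$, spherical or not, induces the identity twist on it.

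## References

- [BV] A. Bruguières, A. Virelizier, *Quantum double of Hopf monads and categorical centers*, Trans. Amer. Math. Soc. 364 (2012).
- [DGG] P. Das, S. K. Ghosh, V. P. Gupta, *Drinfeld center of planar algebra*, Internat. J. Math. 25 (2014).
- [DS] B. Day, R. Street, *Centres of monoidal categories of functors*, Contemp. Math. 431 (2007).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor categories*, Amer. Math. Soc., 2015.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *An analogue of Radford's $S^4$ formula for finite tensor categories*, Int. Math. Res. Not. (2004).
- [ES] P. Etingof, A. Snowden, *The Drinfeld center of an oligomorphic tensor category*, arXiv:2604.00290.
- [Ga] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).
- [GJ] S. K. Ghosh, C. Jones, *Annular representation theory for rigid C\*-tensor categories*, J. Funct. Anal. 270 (2016).
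- [GKP] N. Geer, J. Kujawa, B. Patureau-Mirand, *M-traces in (non-unimodular) pivotal categories*, Algebr. Represent. Theory 25 (2022), arXiv:1809.00499.
- [GPV] N. Geer, B. Patureau-Mirand, A. Virelizier, *Traces on ideals in pivotal categories*, arXiv:1103.1660.
- [HZ] S. Halbig, T. Zorman, *Pivotality, twisted centres and the anti-double of a Hopf monad*, arXiv:2201.05361.
- [Iz] M. Izumi, *The structure of sectors associated with Longo–Rehren inclusions I*, Comm. Math. Phys. 213 (2000).
- [JY] D. Jaklitsch, M. Yamashita, *The braided monoidal structure of tube algebra representations*, arXiv:2511.08482.
- [KST] H. Knötzele, C. Schweigert, M. Traube, *Twisted Drinfeld centers and framed string-nets*, arXiv:2302.14779.
- [La] T. Lan, *Tube category, tensor renormalization and topological holography*, arXiv:2412.07198.
- [Mi] B. Mitchell, *A quick proof of the Gabriel–Popesco theorem*, J. Pure Appl. Algebra 20 (1981).
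- [MSWY] L. Müller, C. Schweigert, L. Woike, Y. Yang, *The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets*, arXiv:2312.14010.
- [Mü] M. Müger, *From subfactors to categories and topology II*, J. Pure Appl. Algebra 180 (2003).
- [MW] L. Müller, L. Woike, *The distinguished invertible object as ribbon dualizing object in the Drinfeld center*, arXiv:2212.07910.
- [NY] S. Neshveyev, M. Yamashita, *A few remarks on the tube algebra of a monoidal category*, arXiv:1511.06332.
- [Oc] A. Ocneanu, *Chirality for operator algebras*, in: Subfactors (Kyuzeso, 1993), World Scientific, 1994.
- [PS] C. Pastro, R. Street, *Doubles for monoidal categories*, arXiv:0711.1859.
- [Sh1] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, arXiv:1602.06534.
- [Sh2] K. Shimizu, *Pivotal structures of the Drinfeld center of a finite tensor category*, J. Pure Appl. Algebra 227 (2023).
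- [Sh3] K. Shimizu, *Ribbon structures of the Drinfeld center of a finite tensor category*, Kodai Math. J. 46 (2023).
- [SS] T. Shibata, K. Shimizu, *Modified traces and the Nakayama functor*, Algebr. Represent. Theory 26 (2023).
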